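# Almost Lipschitz Verdier stratifications in every o-minimal structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verdier stratifications exist in every o-minimal structure on the real field, whereas Mostowski's Lipschitz stratifications exist only in the polynomially bounded ones. We show that every o-minimal structure admits Verdier stratifications with Mostowski's vector fields, once the Lipschitz modulus is replaced by any definable modulus ω with ∫₀¹ dr/ω(r) < ∞. The constants depend only on the ambient dimension, and the integral condition is sharp. We prove the same for the strict Thom condition. In structures such as ℝ_exp and ℝ_an,exp we also obtain a substitute for local bi-Lipschitz triviality.

## 1. Results

Fix an o-minimal structure 𝒟 on (ℝ, +, ·). "Definable" means definable in 𝒟 with parameters.

### Previously known results

Loi [L] extended Verdier's theorem [Ve] to all o-minimal structures: definable sets have stratifications satisfying condition (w). He also proved that definable functions have (w_f)-stratifications exactly when 𝒟 is polynomially bounded.

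Condition (w) compares a stratum with one nearby point, and its constant is unspecified. Mostowski's Lipschitz stratifications [M] are much stronger. They provide Lipschitz vector fields tangent to all strata at once, with uniform estimates up to the boundary of each stratum. Their existence was proved by Parusiński [P] for subanalytic sets, by Nguyen and Valette [NV] in polynomially bounded structures, and by Halupczok and Yin [HY] in power-bounded fields. Valette [Va] proved generic definable bi-Lipschitz triviality in polynomially bounded structures.

These results fail in every structure that is not polynomially bounded, by Parusiński's example z = x^t (see [NV]). To my knowledge, no substitute for Mostowski's estimates was known in such structures, and Loi's theorem remained the strongest general result of this kind.

### Definitions

A *Cᵖ stratification* is a filtration ℝⁿ = Xⁿ ⊃ … ⊃ X⁰ ≠ ∅ by closed definable sets such that each Xʲ∖Xʲ⁻¹ is empty or a Cᵖ manifold of dimension j. Here X⁻¹ = ∅. The *strata* are the connected components of these manifolds, and the closure of each stratum must be a union of strata.

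Write T_x for the tangent space at x of the stratum through x. For a function f, put T_{x,f} = ker d(f|stratum)(x). For y ∈ Xʲ∖Xʲ⁻¹ with j ≥ 1, put

$$d(y)=\operatorname{dist}(y,X^{j-1}).$$

A vector field v is *stratified* if v(x) ∈ T_x for all x. As in [L], δ(T,T′) is the supremum of dist(w,T′) over unit vectors w ∈ T, and is 0 if T = 0.

A *modulus* is a continuous nondecreasing definable function ω on [0,∞) such that ω(0) = 0, ω(r)/r is nonincreasing, and ω(r) = r for r ≥ 1. It follows that ω is subadditive, that ω(r) ≥ r, and that ω(λr) ≤ λω(r) for λ ≥ 1. We call ω *convergent* if

$$\int_0^1\frac{dr}{\omega(r)}<\infty .$$

A formula for a modulus is meant up to a constant factor on a small interval (0,r₀], with ω(r) = r beyond r₀.

The modulus √r is convergent and always definable. If 𝒟 is not polynomially bounded, it defines exp by Miller's dichotomy (see [DM]). In that case put

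$$\ell_1(r)=\log(1/r),\qquad \ell_{k+1}=\log \ell_k,\qquad \omega_k(r)=r\,\ell_1(r)\cdots\ell_k(r).$$

Then ω_k is not convergent, while ω_k ℓ_k^ε is convergent for every ε > 0. An example of the latter is r log^{1+ε}(1/r).

### New results

**Theorem A.** *Let ω be a modulus. Assume that ω is convergent or that 𝒟 is polynomially bounded. Let A₁,…,A_q ⊂ ℝⁿ be definable, let f: A₁ → ℝ be continuous and definable, and let p ≥ 2.*

*There is a Cᵖ stratification compatible with the A_i, with f of class Cᵖ and of constant rank on each stratum in A₁, and there is a constant C, such that the following hold for every stratum Γ of positive dimension and every y₀ ∈ Γ.*

**(a)** *For all y ∈ Γ and x ∈ ℝⁿ close enough to y₀,*

$$\delta(T_y,T_x)\le C\,\frac{|x-y|}{d(y_0)} .$$

**(b)** *For every w ∈ T_{y₀} there is a definable stratified vector field v on ℝⁿ, vanishing outside the ball B(y₀,d(y₀)), with v(y₀) = w and*

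$$|v(x)-v(x')|\le C\,|w|\;\omega\!\left(\frac{|x-x'|}{d(y_0)}\right)\qquad\text{for all }x,x'\in\mathbb R^n .$$

**(c)** *If Γ ⊂ A₁, then for all y ∈ Γ and x ∈ A₁ close enough to y₀,*

$$\delta(T_{y,f},T_{x,f})\le C\,\frac{\omega(|x-y|)}{d(y_0)} .$$

*If ω is convergent, C depends only on n.*

Part (a) is Loi's main theorem with an explicit Verdier constant. Part (c) extends his (w_f) theorem to all o-minimal structures.

Part (b) is the principal improvement. It implies Mostowski's inequalities with the loss of a power of ω(r)/r (Section 4). For ω(r) = r this recovers the Lipschitz stratification theorem of [NV, HY] over ℝ. In every other structure it gives Mostowski's inequalities up to logarithms.

The hypothesis on ω cannot be weakened.

**Theorem B.** *Suppose that ω is not convergent and that Φ(r) = ∫_r^1 ds/ω(s) is definable. Then there are definable subsets of ℝ³ for which no compatible stratification satisfies (b). There is also a continuous definable function of two variables for which none satisfies (c). This remains so if C may depend on y₀.*

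The function Φ is always definable in the Pfaffian closure of 𝒟, which is o-minimal [S]. Hence **the conclusion of Theorem A holds in all o-minimal expansions of 𝒟 if and only if ω is convergent.** For ω = ω_k it fails already in ℝ_exp.

In the usual exponential structures we can nevertheless use ω_k, provided k may depend on the sets. This matters because vector fields with modulus ω_k have unique flows.

**Theorem C.** *Let 𝒟 = (ℛ, exp), where ℛ is a polynomially bounded o-minimal structure defining exp|[0,1]. This includes ℝ_exp and ℝ_an,exp. Then the stratification in Theorem A can be chosen so that, for some k, the following hold at every point y of every stratum of dimension j ≥ 1.*

**(i)** *Every w ∈ T_y extends to a definable stratified vector field v near y with |v(x) − v(x′)| = O(ω_k(|x − x′|)).*

**(ii)** *Choose orthonormal coordinates (t,z) ∈ ℝʲ × ℝⁿ⁻ʲ centred at y, with T_y = ℝʲ × 0. There is a homeomorphism h between neighbourhoods of 0 that preserves t, fixes each (0,z), and sends (t,z) into the stratum of (0,z). It satisfies*

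$$\sup_{a\ne b}\big|\ell_{k+1}(|h(a)-h(b)|)-\ell_{k+1}(|a-b|)\big|<\infty .$$

For k = 0 the last condition would say that h is bi-Lipschitz, and for k = 1 it says that h is bi-Hölder. By Theorem B, no single k works in (i) for all sets, even for n = 3 in ℝ_exp. We do not claim that h is definable, and we leave open whether Theorem C has an analogue in every o-minimal structure.

### Method

Loi's proof chooses a bad point definably as a function of y and differentiates the choice. We do the same with a bad *finite configuration* of points. A finiteness principle from Whitney extension theory then turns estimates on finite configurations into vector fields.

## 2. Tools

We use cell decomposition, definable choice and the inequality dim(cl A ∖ A) < dim A freely; see [DM]. The only other input for Theorem A is the following theorem of Brudnyi and Shvartsman [BS], in the definable form due to Parusiński and Rainer [PR, Theorem 3.3 and Remark 3.2].

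**Selection theorem.** *Put N = 2ⁿ⁺¹. Let B be a definable set with a definable metric, let (S(x))_{x∈B} be a definable family of nonempty affine subspaces of ℝⁿ, and let λ > 0. Suppose that on every subset of B with at most N points there is a λ-Lipschitz map u with u(x) ∈ S(x). Then there is a definable γλ-Lipschitz map u on B with u(x) ∈ S(x), where γ depends only on n.*

### Setting

In the rest of this section, ω is as in Theorem A and j ≥ 1. We fix closed definable sets ∅ ≠ Z₀ ⊂ X ⊂ ℝⁿ such that dim Z₀ < j and Y = X∖Z₀ is a C² manifold of dimension j.

An *exceptional set* is a closed definable set Z with Z₀ ⊂ Z ⊂ X and dim Z < j. Given finitely many definable functions and definable conditions on Y, there is an exceptional set off which the functions are C² and the truth values of the conditions are locally constant. If the data depend definably on parameters, so does this set.

### A gradient estimate

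**Lemma 1.**

*(i) Let g_a: Y → ℝⁿ be a definable family of maps with |g_a| ≤ 2. There are a constant K ≥ 1 and a definable family of exceptional sets Z_a such that, off Z_a, the map g_a is C¹ and*

$$\|Dg_a(y)\|\le K\,\frac{\omega(|g_a(y)|)}{\operatorname{dist}(y,Z_a)} .$$

*If ω is convergent, one can take K = 1.*

*(ii) Let σ: Y → [0,∞) be definable. There is an exceptional set Z off which σ is C¹ and*

$$\|D\sigma(y)\|>\tfrac12\ \Longrightarrow\ \sigma(y)\ge \operatorname{dist}(y,Z)/(2n^2).$$

Estimates like (i) for polynomially bounded structures are central to [NV] and [HY]. The monotonicity argument used below in the convergent case is in the spirit of [KP].

*Proof.* **Charts.** Partition Y according to which Plücker coordinate of its tangent space is largest in absolute value. Decompose each part into C² cells, listing the corresponding j coordinates first.

The j-dimensional cells are disjoint and open in X. After a permutation of coordinates, each is a graph ι(u) = (u,φ(u)) over an open set U ⊂ ℝʲ. The entries of Dφ are ratios of Plücker coordinates and have absolute value at most 1. Hence |ξ| ≤ |Dι ξ| ≤ n|ξ|. The complement Z* of these cells in X is exceptional.

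Let Z ⊃ Z* be exceptional, let y = ι(u) ∉ Z, and put R = dist(y,Z)/n. We claim that

$$B(u,R)\subset U\setminus\iota^{-1}(Z).$$

Otherwise, take a point u′ outside the right-hand set nearest to u, so that |u − u′| < R. The segment [u,u′) lifts to a path of length less than dist(y,Z), which converges to a point of X∖Z. The cells are disjoint and open in X, so this point lies in the same cell as y. It therefore equals ι(u′), a contradiction.

Thus, by enlarging Z, we may assume that finitely many prescribed definable functions are C², and have constant sign, on the whole ball B(u,R).

**(i), convergent case.** Let G be a component of g_a∘ι. Choose 0 = r₀ < … < r_m = 2 so that the integral of 1/ω over each [r_l,r_{l+1}] is at most n⁻². Put Q_i = ∂_iG/ω(|G|) where G ≠ 0. Prescribe constant signs for G, |G| − r_l, Q_i and ∂_iQ_i.

If |G| equals some r_l on the ball, its derivatives vanish. Otherwise |G| stays in one interval (r_l,r_{l+1}). On the segment u + te_i, |t| < R, both G and |Q_i| are monotone. So |Q_i| ≥ |Q_i(u)| on one half of the segment, and

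$$R\,|Q_i(u)|\le\int_{-R}^{R}|Q_i(u+te_i)|\,dt\le\int_{r_l}^{r_{l+1}}\frac{dr}{\omega(r)}\le n^{-2}.$$

Every entry of D(g_a∘ι)(u) is therefore at most ω(|g_a(y)|)/(n·dist(y,Z)) in absolute value. This gives the estimate with K = 1.

**(i), polynomially bounded case.** Prescribe constant signs for G and ∂_iG. We may assume that both are nonzero. Put H = G/∂_iG, and consider the functions

$$\psi(t)=G\big(u+tH(u)e_i\big).$$

As a, u, i, the chart and the component vary, these form a definable family, and (ψ/ψ′)(0) = 1. Call ψ *ε-flat* if on [−1/ε,1/ε] it is defined and C², with ψψ′ ≠ 0 and |(ψ/ψ′)′| ≤ ε.

Suppose that an ε-flat member ψ_ε exists for every ε ∈ (0,1), and choose it definably. Then ψ′_ε/ψ_ε → 1 locally uniformly as ε → 0, so ψ_ε(t)/ψ_ε(0) → eᵗ for every t. This makes exp definable, which is impossible. So fix ε ∈ (0,1) for which no member is ε-flat.

Prescribe also a constant sign for |∂_iH| − ε. Note that (ψ/ψ′)′(t) = ∂_iH(u + tH(u)e_i).

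- If |∂_iH| ≤ ε on the ball, then |H(u)| ≥ εR, since otherwise ψ would be ε-flat.
- If |∂_iH| > ε on the ball, then |H(u)| ≥ εR, since H has no zero there.

So |∂_iG(u)| ≤ |G(u)|/(εR). As r ≤ ω(r), the estimate holds with K = n²/ε.

**(ii).** Prescribe constant signs for |∂_i(σ∘ι)| − 1/(2n). If ‖Dσ(y)‖ > 1/2, then for some i we have |∂_i(σ∘ι)| > 1/(2n) at u, and hence on B(u,R). Since σ ≥ 0, it follows that σ(y) ≥ R/(2n). ∎

**Lemma 2.** *Let (Z_s), 0 < s < 1, be a definable family of exceptional sets. There is an exceptional set Z′ such that, for each y₀ ∈ X∖Z′, we have dist(y,Z_s) ≥ ½ dist(y₀,Z′) whenever (y,s) is close enough to (y₀,0).*

*Proof.* The set W = {(z,s) : z ∈ Z_s} has dimension at most j. Put Z′ = {z : (z,0) ∈ cl W}. Since Z′ × {0} ⊂ cl W ∖ W, the set Z′ is exceptional. By compactness, the closed ball about y₀ of radius ¾ dist(y₀,Z′) misses Z_s for all small s. The claim follows. ∎

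### Configurations

Suppose now that ℝⁿ∖X is partitioned into finitely many definable C² manifolds. Together with Y, they define T_x for every x ∉ Z₀.

A *configuration at y* ∈ Y is a tuple **x** = (x₀,…,x_N) of points of ℝⁿ∖Z₀ with x₀ = y. Repetitions are allowed.

Let ρ be a definable function on [0,∞) with ρ(0) = 0 and ρ > 0 elsewhere. The *cost* c_ρ(**x**) is the least λ ≥ 0 with the following property: for every unit vector w ∈ T_y there are vectors v_i ∈ T_{x_i} with

$$v_0=w,\qquad |v_i-v_l|\le\lambda\,\rho(|x_i-x_l|)\quad\text{for all } i,l .$$

The cost is definable. It is finite, since we may take v_i = w when x_i = y and v_i = 0 otherwise.

Let y ↦ **x**(y) be a definable choice of configurations. Off an exceptional set, each x_i is C¹ and maps locally into a single manifold of the partition. There v_i = Dx_i(y)w belongs to T_{x_i(y)}, and v₀ = w. So, off that set,

$$\|D(x_i-x_l)(y)\|\le\lambda\,\rho(|x_i(y)-x_l(y)|)\ \text{ for all } i,l\quad\Longrightarrow\quad c_\rho(\mathbf x(y))\le\lambda . \tag{1}$$

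The exceptional set does not depend on ρ or λ, and it depends definably on any parameters of the choice.

## 3. Proof of Theorem A

We construct the sets Xʲ by descending induction, keeping 0 ∈ Xʲ. Suppose that X = Xʲ, with j ≥ 1, and all strata of dimension greater than j have been constructed. If dim X < j, put Xʲ⁻¹ = X.

Otherwise, cell decomposition gives a closed definable Z₀ ⊂ X, with 0 ∈ Z₀ and dim Z₀ < j, such that:

- Y = X∖Z₀ is a Cᵖ manifold of dimension j;
- each A_i, and the closure of each earlier stratum, meets Y in a relatively open and closed set;
- f is Cᵖ and of locally constant rank on Y ∩ A₁.

Taking any exceptional set as Xʲ⁻¹ then ensures compatibility and the frontier condition. We find a suitable one in three steps. Let K be the largest of the finitely many constants supplied by Lemma 1 below. If ω is convergent, K = 1.

Let μ(y,s) ∈ [0,∞] be the supremum of the costs of the configurations at y contained in B(y,s), computed with ρ(r) = ω(r/s). The function μ is definable and nondecreasing in s.

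### Step 1: small scales

For y ∈ Y and 0 < s < 1, choose definably a configuration **x**(y,s) in B(y,s) with cost at least ½ min(μ(y,s),1). Apply Lemma 1(i) to the maps (x_i − x_l)/s, with s as parameter. By (1), there is a definable family of exceptional sets Z_s such that

$$\tfrac12\min(\mu(y,s),1)\le \frac{Ks}{\operatorname{dist}(y,Z_s)}\qquad(y\in Y\setminus Z_s).$$

Lemma 2 now gives an exceptional set Z₁ such that, for each y₀ ∈ Y∖Z₁,

$$\mu(y,s)\le\frac{4Ks}{\operatorname{dist}(y_0,Z_1)}\qquad\text{for }(y,s)\text{ close to }(y_0,0). \tag{2}$$

We have dropped the minimum because the right side is less than 1 for small s.

### Step 2: the scale of the distance to the boundary

For y ∈ Y∖Z₁ put

$$\eta(y)=\sup\{s: 0<s\le\operatorname{dist}(y,Z_0),\ \mu(y,s)\le1\}.$$

This is positive by (2). Let Y′ be the set of y ∈ Y∖Z₁ with 2η(y) ≤ dist(y,Z₀).

On Y′ put σ = 2η. Then μ(y,σ(y)) > 1. So we can choose definably a configuration **x**(y) in B(y,σ(y)) whose cost for ρ(r) = ω(r/σ(y)) exceeds 1. Outside Y′ put σ = 1 and x_i(y) = y.

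Put g_{il} = (x_i − x_l)/σ. Apply Lemma 1(i) to the g_{il} and Lemma 1(ii) to σ. Let Z₂ be an exceptional set containing Z₁, the resulting exceptional sets, and the one needed for (1). Since |g_{il}| ≤ ω(|g_{il}|), off Z₂ we have

$$\|D(x_i-x_l)\|\le\sigma\|Dg_{il}\|+|g_{il}|\,\|D\sigma\|\le\Big(\frac{K\sigma}{\operatorname{dist}(y,Z_2)}+\|D\sigma\|\Big)\,\omega(|g_{il}|).$$

On Y′∖Z₂ the bracket exceeds 1, by (1). So one of its two terms exceeds ½. In both cases σ(y) ≥ dist(y,Z₂)/(2Kn²); for the second term this is Lemma 1(ii).

At the remaining points of Y∖Z₂ we have η(y) > ½ dist(y,Z₀). Hence η(y) ≥ dist(y,Z₂)/(4Kn²) on all of Y∖Z₂. By monotonicity of μ,

$$\mu(y,s)\le1\qquad\text{whenever } y\in Y\setminus Z_2,\quad 0<s\le\frac{\operatorname{dist}(y,Z_2)}{8Kn^2}. \tag{3}$$

### Step 3: the function

For x,y ∈ A₁, let e(x,y) = |f(x) − f(y)| if this is nonzero, and e(x,y) = |x − y| otherwise. For y ∈ Y ∩ A₁ and 0 < s < 1, put

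$$\nu(y,s)=\sup\Big\{\frac{\delta(T_{y,f},T_{x,f})}{\omega(|x-y|)}:\ x\in A_1\setminus Z_0,\ |x-y|<1,\ e(x,y)=s\Big\},$$

with sup ∅ = 0. By continuity of f, the competing points x stay away from y, so ν is finite.

Choose definably a competing point x(y,s) whose quotient is at least ½ν(y,s). Put x(y,s) = y if there is none, or if y ∉ A₁.

For fixed s, the function f(x(y,s)) − f(y) takes only the values 0 and ±s. Off an exceptional set it is locally constant, and x(·,s) is C¹ and maps locally into one manifold. Differentiating shows that D_yx maps T_{y,f} into T_{x,f}. Hence

$$\delta(T_{y,f},T_{x,f})\le\|D_y(x-y)\|.$$

Lemma 1(i), applied to x(y,s) − y, gives ν(y,s) ≤ 2K/dist(y,Z′_s) for a definable family of exceptional sets Z′_s. By Lemma 2 there is an exceptional set Z₃ such that, for y₀ ∈ (Y ∩ A₁)∖Z₃,

$$\nu(y,s)\le\frac{4K}{\operatorname{dist}(y_0,Z_3)}\qquad\text{for }(y,s)\text{ close to }(y_0,0). \tag{4}$$

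### Conclusion

Let Xʲ⁻¹ be any exceptional set containing Z₂ ∪ Z₃, and let y₀ ∈ Xʲ∖Xʲ⁻¹. The ball B(y₀,d(y₀)) misses Xʲ⁻¹, so later steps of the induction do not change the spaces T_x on it. Also d(y₀) ≤ dist(y₀,Z_i) for i = 1, 2, 3.

**(a).** For x ≠ y, apply (2) to the configuration (y,x,…,x) with s = 2|x − y|. This gives

$$\delta(T_y,T_x)\le\mu(y,s)\,\omega(\tfrac12)\le 8K|x-y|/d(y_0).$$

**(c).** This follows from (4), because e(x,y) → 0 as x,y → y₀.

**(b).** We may assume |w| = 1. Put s = d(y₀)/(8Kn²), and give B = B(y₀,s) the metric ω(|x − x′|/s). Put S(y₀) = {w}, and S(x) = T_x for x ≠ y₀.

Any N points of B, together with y₀, form a configuration. So by (3) the selection theorem applies with λ = 1. It gives a definable stratified field u on B with

$$u(y_0)=w,\qquad |u(x)-u(x')|\le\gamma\,\omega(|x-x'|/s),\qquad |u|\le1+\gamma .$$

Put v(x) = (1 − |x − y₀|/s)u(x) on B, and v = 0 elsewhere. Then v is definable and stratified, v(y₀) = w, and for all x,x′ ∈ ℝⁿ,

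$$|v(x)-v(x')|\le(1+2\gamma)\,\omega\Big(\frac{|x-x'|}{s}\Big)\le 8Kn^2(1+2\gamma)\,\omega\Big(\frac{|x-x'|}{d(y_0)}\Big).$$

Thus C = 8Kn²(1 + 2γ) works, with K the largest constant over all j. ∎

**Remark.** The induction may start from any nonempty closed definable set Xⁿ instead of ℝⁿ, with one of its points in place of 0. Configurations and vector fields are then taken on that set, and nothing else changes.

## 4. Mostowski's inequalities

Let P_x be the orthogonal projection onto T_x, and put L(r) = ω(r)/r. The following argument adapts the classical passage between vector fields and chains [M, P].

**Corollary.** *Consider a stratification satisfying (b). Let c ≥ 1 and 1 ≤ m ≤ n. Let a₁,…,a_m lie in strata of positive dimension, and let a₀ ≠ a₁. Put d_i = d(a_i) and r = |a₀ − a₁|. Assume that*

$$r\le c\,d_i,\quad d_i\le c\,d_m\quad(1\le i\le m),\qquad |a_i-a_{i+1}|\le c\,d_i\quad(1\le i<m). \tag{5}$$

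*Then, with C′ depending only on C, c and n,*

$$\|(1-P_{a_0})P_{a_1}\cdots P_{a_m}\|\le C'\,\frac r{d_m}\,L\Big(\frac r{d_m}\Big)^{m}.$$

*If dim T_{a₀} = dim T_{a₁}, the same bound holds for ‖(P_{a₀} − P_{a₁})P_{a₂}⋯P_{a_m}‖.*

*Proof.* Write P_i = P_{a_i} and λ = L(r/d_m) ≥ 1. The symbol ≲ hides constants depending on C, c and n. For t ≥ r we have L(t/d_i) ≤ L(r/(cd_m)) ≤ cλ, that is,

$$\omega(t/d_i)\le c\lambda\,t/d_i . \tag{6}$$

Fix a unit vector w = w_{m+1}, and put w_i = P_i⋯P_m w. By descending induction we construct stratified fields v_i with v_i(a_i) = w_i and

$$|v_i(x)-v_i(x')|\lesssim t\,\lambda^{m-i+1}/d_m\qquad\text{whenever } t\ge\max(r,|x-x'|). \tag{7}$$

For i = m, use (b) and (6). Given v_{i+1}, take t = cd_i in (7) to get

$$|w_{i+1}-v_{i+1}(a_i)|\lesssim d_i\,\lambda^{m-i}/d_m . \tag{8}$$

Add to v_{i+1} the field given by (b) at a_i for the vector

$$P_i\big(w_{i+1}-v_{i+1}(a_i)\big)=w_i-v_{i+1}(a_i).$$

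By (6) and (8), the sum v_i satisfies (7).

Now |(1 − P₀)w₁| ≤ |v₁(a₁) − v₁(a₀)| ≲ rλᵐ/d_m, which is the first bound. For the second, write

$$(P_0-P_1)w_2=P_0(1-P_1)\,(1-P_1)w_2-(1-P_0)w_1 .$$

For projections of equal rank, ‖P₀(1 − P₁)‖ = ‖(1 − P₀)P₁‖. This is ≲ λr/d₁ by (b) and (6). Finally, |(1 − P₁)w₂| ≲ d₁λᵐ⁻¹/d_m, by (8) if m > 1 and trivially if m = 1. ∎

Mostowski's chains, as defined in [HY, §1.2], satisfy (5). Indeed, let e_i be the dimension of the stratum of a_i, and put D_i = dist(a₀,X^{e_i−1}). The D_i are nondecreasing. The chain conditions give |a₀ − a_i| ≤ D_i/2 and |a₀ − a_{i+1}| = O(D_i). Hence D_i/2 ≤ d_i ≤ 3D_i/2, and (5) follows. Chains ending in X⁰ impose no condition, since then P_{a_m} = 0.

For L = 1, the two bounds of the corollary are the inequalities that define a Lipschitz stratification.

## 5. Proof of Theorem B

We adapt the examples of Parusiński and of Kurdyka [L, Remark 2.3]. The function Φ is a decreasing C¹ bijection from (0,1) onto (0,∞).

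**Failure of (b).** For 1 < t < 2 and 0 < x < 1, define θ(t,x) by Φ(θ) = tΦ(x). Then 0 < θ < x, and

$$\partial_t\theta=-\Phi(x)\,\omega(\theta),\qquad \partial_x\theta=t\,\omega(\theta)/\omega(x).$$

Take a stratification of ℝ³, with coordinates (t,x,z), compatible with the t-axis, the plane z = 0 and the graph of θ. For all but finitely many t₀ ∈ (1,2), the point y₀ = (t₀,0,0) lies in a one-dimensional stratum and the plane t = t₀ meets X¹ in a finite set. Fix such a t₀.

Suppose that v = (v₁,v₂,v₃) is a stratified field near y₀, with v(y₀) = (1,0,0) and modulus of continuity Cω. Condition (b) would provide such a field for some C.

For small x put a = (t₀,x,0) and b = (t₀,x,θ(t₀,x)). Since v₃(a) = 0, we have |v₃(b)| ≤ Cω(θ). Since |b − y₀| ≤ 2x, we have v₁(b) ≥ ½ and |v₂(b)| ≤ 2Cω(x). But v(b) is tangent to the graph, so

$$|v_3(b)|=|v_1(b)\,\partial_t\theta+v_2(b)\,\partial_x\theta|\ge\big(\tfrac12\Phi(x)-4C\big)\,\omega(\theta).$$

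As Φ(x) → ∞ when x → 0, this is a contradiction.

**Failure of (c).** On A₁ = (1,2) × [0,½), put f(t,z) = t/Φ(z) for z > 0 and f(t,0) = 0. Take a stratification compatible with A₁ and the t-axis.

For all but finitely many t₀, the space T_{(t₀,0),f} is the t-axis, and (t₀,z) lies in an open stratum for small z > 0. The level curve of f through (t₀,z) has slope −Φ(z)ω(z)/t₀. Hence δ(T_{(t₀,0),f},T_{(t₀,z),f})/ω(z) → ∞ as z → 0. ∎

## 6. Proof of Theorem C

### Valuation-theoretic facts

Name all real numbers in the language. Let M be an elementary extension of 𝒟 = (ℛ,exp). Let V ≠ M be the convex hull in M of an elementary substructure R′.

Then V is a valuation ring closed under exp. Write 𝔪 for its maximal ideal, val for its valuation and res for its residue map. An element greater than all of V is called *large*. The logarithm of a large element is large.

We use three published facts. Rank means rank for definable closure.

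**(F1)** [DL, §2 and (5.3)]. The residue field of an elementary substructure of M is naturally a model of the theory of 𝒟, and res is an elementary embedding on R′. For elementary substructures F ⊂ F′ of finite relative rank, rk(res F′/res F) ≤ rk(F′/F).

**(F2)** The Wilkie inequality [D, §5]. Let Λ ⊂ ℝ be the field of exponents of ℛ. Let F be an elementary substructure of the ℛ-reduct of M, and let g > 0 satisfy val g ∉ val F. Then the ℛ-definable closure F⟨g⟩ has the same residue field as F, and its value group is val F ⊕ Λ·val g.

**(F3)** [DS, Theorem B]. A subfield of M containing ℝ and closed under exp, log and all ℛ-definable functions is an elementary substructure of M.

Write log_i for the i-fold iterate of log.

**Lemma 3.** *Let b₁,…,b_m ∈ M be large. There are an elementary substructure F ⊂ M with res F = ℝ, an integer k ≥ 1, and large elements τ_i ∈ F such that |log_{k+1} b_i − τ_i| ≤ 1 for all i.*

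*Proof.* For large a and b, write a ∼ b if log_i a − log_l b ∈ V for some i,l ≥ 0. In that case log_{i+s} a − log_{l+s} b ∈ 𝔪 for all s ≥ 1. So ∼ is an equivalence relation.

Choose one representative from each class that meets {b₁,…,b_m}. Let G consist of these representatives and all their iterated logarithms. For k large enough, suitable τ_i can be found in G. It remains to find F ⊃ G.

Let g,g′ ∈ G be distinct. Then log₂ g − log₂ g′ ∉ V. If they come from different representatives, this holds by the definition of ∼. If they come from the same one, it holds because log a < a/2 for large a.

Hence log g/log g′ is either large or in 𝔪. So a nontrivial real linear combination of the elements log g has a dominant term, and lies outside V. The values val g, for g ∈ G, are therefore linearly independent over Λ.

We finish with the exponential closure argument of [DMM]. Call an ℛ-elementary substructure F *good* if res F = ℝ and F is closed under log. Since ℛ defines exp on every bounded interval, the condition res F = ℝ alone implies that F contains exp(F ∩ V) and the logarithms of the positive units of F ∩ V.

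By (F2), ℝ⟨G⟩ has residue field ℝ, and each of its positive elements is a unit times a finite product of powers g^λ. So it is good. By Zorn's lemma it lies in a maximal good F.

Suppose that a ∈ F and eᵃ ∉ F. If val eᵃ = val b with 0 < b ∈ F, then a − log b ∈ F ∩ V, which gives eᵃ ∈ F. So val eᵃ ∉ val F.

By (F2), F⟨eᵃ⟩ has residue field ℝ, and its positive elements have the form u·b·e^{λa} with u a positive unit and 0 < b ∈ F. It is therefore good, contradicting maximality. Thus F is closed under exp, and (F3) applies. ∎

### Generic finiteness of the cost

Return to the inductive step of Section 3. Let E_k be the definable set of y ∈ Y such that c_{ω_k} is unbounded on the configurations at y contained in B(y,½). Since ω_k = O(ω_{k+1}), the sets E_k decrease with k.

**Lemma 4.** *For some k, dim E_k < j.*

*Proof.* Suppose not. By compactness, some elementary extension M contains a point y that lies in every E_k and in no ℝ-definable set of dimension less than j. Thus y has rank j over ℝ. Let R′ be the definable closure of ℝ and y.

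By compactness again, after enlarging M, there is a configuration **x** at y in B(y,½) with c_{ω_k}(**x**) > R′ for every k. Let V be the convex hull of R′, and put r_{il} = |x_i − x_l|.

Some r_{il} is a nonzero element of 𝔪. Otherwise the choice v_i ∈ {0,w} would bound the cost by an element of V. Apply Lemma 3 to the inverses of the nonzero r_{il} in 𝔪. We obtain F, k and elements τ_{il}. Let τ be one of them.

*Claim. If Z is an F-definable exceptional set, then y ∉ Z and 1/dist(y,Z) ∈ V.*

Otherwise some z ∈ Z satisfies z − y ∈ 𝔪ⁿ. Then z has rank less than j over F, while res z = res y has rank j over res F = ℝ. This contradicts (F1) and proves the claim.

Choose a positive element of R′ below every r_{il} that is not in 𝔪. Write it as β(y), where β is a positive ℝ-definable function on Y.

For y′ ∈ Y(M), let 𝒞(y′) be the set of configurations at y′ in B(y′,½) whose mutual distances r′_{il} satisfy:

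1. r′_{il} = 0 if r_{il} = 0;
2. r′_{il} ≥ β(y′) if r_{il} ∉ 𝔪;
3. ℓ_{k+1}(r′_{il}) is defined and |ℓ_{k+1}(r′_{il}) − τ_{il}| ≤ 1 if 0 ≠ r_{il} ∈ 𝔪.

This family is F-definable, and **x** ∈ 𝒞(y). Wherever 𝒞(y′) is nonempty, choose F-definably **x**′(y′) ∈ 𝒞(y′) with

$$c_{\omega_k}(\mathbf x'(y'))\ge\tfrac12\min\Big(\tau,\ \sup_{\mathcal C(y')}c_{\omega_k}\Big).$$

Then c_{ω_k}(**x**′(y)) is large.

Consider the maps x′_i − x′_l and, for pairs of type 3, the maps

$$(x'_i-x'_l)/r'_{il}\qquad\text{and}\qquad \ell_{k+1}(r'_{il})-\tau_{il}.$$

Where 𝒞(y′) is empty, take the constant configuration and extend these maps by zero. They are F-definable and bounded by 1.

Lemma 1(i) for the modulus √r, and implication (1), hold uniformly in definable families. They therefore transfer to M, with F-definable exceptional sets. By the claim, 𝒞(y′) is nonempty for y′ near y, implication (1) is valid at y, and all the maps above have derivatives at y with norm in V.

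Since ℓ′_{k+1}(r) = −1/(rℓ₁(r)⋯ℓ_k(r)), for pairs of type 3 we get ‖Dr′_{il}(y)‖ ∈ V·ω_k(r′_{il}). The product rule then gives

$$\|D(x'_i-x'_l)(y)\|\in V\cdot\omega_k(r'_{il}).$$

The same holds for pairs of type 2, because ω_k(r′_{il}) ≥ β(y) and 1/β(y) ∈ V. For pairs of type 1 the derivative is zero.

By (1), c_{ω_k}(**x**′(y)) ∈ V. This is a contradiction. ∎

### Proof of (i)

At each step of the induction, include in Xʲ⁻¹ the closure of the set E_k given by Lemma 4. At the end, take the largest k that occurred.

For y ∈ Xʲ∖Xʲ⁻¹, the costs c_{ω_k} of configurations at y in B(y,½) are bounded. Apply the selection theorem on B(y,min(½,d(y))) with the metric ω_k(|x − x′|), taking S(y) = {w} and S(x) = T_x for x ≠ y. This gives the required field.

### Proof of (ii)

Let π(t,z) = t. Extend the basis e₁,…,e_j of T_y by (i). The j × j matrix formed by the π-components of these fields is the identity at 0. Near 0 its inverse is bounded and has modulus O(ω_k). Multiplying by this inverse gives stratified fields v₁,…,v_j with modulus O(ω_k) and πv_i = e_i.

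Put Φ_k(r) = ∫_r^1 ds/ω_k(s), so that Φ_k(0) = ∞. By Osgood's uniqueness theorem, each v_i has a unique local flow φ_i^t.

Peano's theorem, applied within a stratum, gives a local trajectory in that stratum through each of its points. By uniqueness, the stratum is locally constant, and hence constant, along every trajectory.

Call a map g *controlled* if

$$\Phi_k(|g(a)-g(b)|)\ge\Phi_k(|a-b|)-\text{const}\qquad\text{for all } a,b .$$

Controlled maps are continuous, and their compositions are controlled. Since Φ_k(λr) ≥ Φ_k(r) − log λ for λ ≥ 1, Lipschitz maps are controlled, and so are pairs (g₁,g₂) of controlled maps.

The distance r(t) between two trajectories of v_i satisfies |r′| = O(ω_k(r)). So Φ_k(r(t)) has bounded derivative. The flow is also Lipschitz in t. Hence (t,x) ↦ φ_i^t(x) is controlled near (0,0).

Define

$$h(t,z)=\varphi_j^{t_j}\circ\cdots\circ\varphi_1^{t_1}(0,z).$$

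This map preserves t, fixes (0,z), and takes (t,z) into the stratum of (0,z). Its local inverse sends x to (t,z), where

$$t=\pi(x),\qquad (0,z)=\varphi_1^{-t_1}\circ\cdots\circ\varphi_j^{-t_j}(x).$$

Both h and h⁻¹ are therefore controlled. For small r, Φ_k(r) is an affine function of ℓ_{k+1}(r) with positive slope. This gives the estimate in (ii). ∎
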